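\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{speclem}{Specialization Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Semicontinuity in Brill-Noether theory for metric graphs]{A note on semicontinuity in the Brill-Noether theory of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, directly from the definitions, of the theorems of Lim, Payne, and Potashnik that the dimension of the Brill-Noether locus of a metric graph fails to be upper semicontinuous, that it is too large on an open set of graphs without separating edges, and that the Brill-Noether rank is upper semicontinuous. A count of the slopes of a piecewise linear function along a level set takes the place of reduced divisors, Dhar's algorithm, rank determining sets, and the relative Jacobian. We also recover the specialization inequality for Brill-Noether ranks from Baker's Specialization Lemma.
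\end{abstract}

\maketitle

\section{Introduction}

The rank of a divisor on a graph, introduced by Baker and Norine \cite{BN07} and carried over to metric graphs in \cite{GK08, MZ08}, leads to a combinatorial version of Brill-Noether theory. For a metric graph $\Gamma$ and nonnegative integers $r$ and $d$, the classes of degree $d$ whose rank is $r$ or more form the \textbf{Brill-Noether locus} $W^r_d(\Gamma)$ in the torus $\Pic_d(\Gamma)$. In a family of smooth algebraic curves, the dimension of the corresponding locus cannot drop in a limit. Lim, Payne, and Potashnik discovered that for graphs it can.

\begin{thm}[{\cite[Theorem~1.1]{LPP12}}] \label{thm:notsemicont}
On the moduli space of metric graphs of genus $4$, the function $\dim W^1_3$ fails to be upper semicontinuous.
\end{thm}

\noindent The expected dimension of $W^1_3$ in genus $4$ is zero. They also showed that it is exceeded on an open set, even when separating edges are excluded.

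\begin{thm}[{\cite[Theorem~1.2]{LPP12}}] \label{thm:open}
The inequality $\dim W^1_3 \geq 1$ holds on a nonempty open subset of the genus $4$ moduli space that consists of graphs with no separating edges.
\end{thm}

As a replacement for the dimension, they introduced the \textbf{Brill-Noether rank} $w^r_d(\Gamma)$. This integer is at least $-1$, and for $\rho \geq 0$ one has $w^r_d(\Gamma) \geq \rho$ exactly when each effective divisor of degree $r + \rho$ can be completed, by adding points, to a divisor of degree $d$ with rank at least $r$.

\begin{thm}[{\cite[Theorem~1.6]{LPP12}}] \label{thm:semicont}
For all $g$, $r$, and $d$, the Brill-Noether rank $w^r_d$ is an upper semicontinuous function on the moduli space of metric graphs of genus $g$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.7]{LPP12}}] \label{thm:specialization}
Suppose $\Gamma$ is the dual graph of the special fiber of a regular semistable model of a smooth projective curve $X$ over a discretely valued field. Then $w^r_d(\Gamma) \geq \dim W^r_d(X)$.
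\end{thm}

The purpose of this note is to give simpler proofs of these four theorems. The original proofs of Theorems~\ref{thm:notsemicont} and~\ref{thm:open} bound ranks from below with Luo's theory of rank determining sets \cite{Luo11}, and from above with reduced divisors and Dhar's burning algorithm. The original proof of Theorem~\ref{thm:semicont} constructs a universal graph, a relative Jacobian, and a relative Abel-Jacobi map, and then uses rank determining sets again to show that the universal Brill-Noether locus is closed. Len's extension to vertex-weighted graphs \cite{Len14} also goes through a universal Jacobian and rank determining sets. See \cite[Section~7]{BJ16} for a survey.

We need none of these tools. For the first two theorems we keep the graphs of \cite{LPP12}, but observe that a plane section of a box parametrizes equivalent divisors, from which one can read off a divisor through any given point. The upper bound on the limit graph comes from counting the points in one level set of a function. The same count shows that linear equivalence is a closed condition in families. Theorem~\ref{thm:semicont} is then formal, because the Brill-Noether rank is defined from linear equivalence by quantifying over compact spaces. Only Theorem~\ref{thm:specialization} needs a substantial outside result, namely Baker's Specialization Lemma \cite{Baker08}, which the original proof also uses.

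\begin{rem}
Several of the ideas below have earlier sources. The segment of divisor classes in Proposition~\ref{prop:segment} and the limit in Proposition~\ref{prop:point} are those of \cite{LPP12}. Gathmann and Kerber bounded slopes in order to reduce to finitely many combinatorial types \cite[Lemmas~1.8 and~1.9]{GK08}, and the sharp slope bound appears in \cite{HMY12} and \cite[Section~4]{Len14}. Their method underlies the semicontinuity of ranks of divisors within a fixed combinatorial type \cite[Section~3]{Baker08}, and Proposition~\ref{prop:closed} applies it with edge contractions allowed. Comparing the degree of a divisor with the size of an edge cut is standard in the study of gonality; see \cite{ADMYY19, MeloZheng25} for related arguments in degree $3$. The proof of Theorem~\ref{thm:specialization} follows the outline in \cite{LPP12}, with a shorter argument for the algebraic step.
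\end{rem}

\begin{rem}
We do not reprove Len's extension, nor the results of \cite{LPP12} on minimal rank determining sets and on the value of $w^1_3$ for loops of loops. None of them is used here.
\end{rem}

\section{Preliminaries}

We fix notation and prove the two lemmas on which the rest of the note depends.

\subsection{Divisors and moduli}
Metric graphs are compact and connected, and the genus is the first Betti number. By a \textbf{function} on $\Gamma$ we mean a continuous piecewise linear function with integer slopes. Subdivide $\Gamma$ so that the function $f$ is linear on each edge, and orient the edges arbitrarily. If the edge $h$ runs from $h^-$ to $h^+$ and $f$ has slope $m(h)$ along it, then
\begin{equation} \label{eq:div}
\divisor(f) = \sum_h m(h) \, (h^+ - h^-).
\end{equation}
Two divisors are \textbf{equivalent}, written $D \sim D'$, if $D' - D = \divisor(f)$ for some $f$. We say that $D$ \textbf{contains} $E$ if $D - E$ is effective. A divisor $D$ has \textbf{rank} at least $r$ if each effective divisor of degree $r$ is contained in some divisor equivalent to $D$.

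Dimensions are measured in the real torus $\Pic_d(\Gamma)$, in which the class of a divisor moves linearly when one of its points moves along an edge \cite{MZ08}. We use only that a point has dimension zero and that a set containing a line segment has positive dimension.

Let $G$ be a finite connected graph with $n$ edges, viewed as a compact space made of unit intervals. For $\ell \in \RR^n_{\geq 0}$, let $\Gamma_\ell$ be the metric graph obtained by giving the edges the lengths $\ell$ and contracting those of length zero. When $G$ has genus $g$, so does $\Gamma_\ell$, provided that the contracted edges form a forest. The \textbf{moduli space} in genus $g$ is glued from these sets of length vectors, and a subset is closed exactly when its preimage in each of them is closed. If $G$ is trivalent, open subsets of $\RR^n_{>0}$ have open images in the moduli space.

\subsection{Sliding}
Two points on an edge can be moved by equal distances in opposite directions without changing the divisor class.

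\begin{lem} \label{lem:slide}
Identify a closed edge with $[0,L]$, and write $(a)$ for the point with coordinate $a$. If $a,b,a',b' \in [0,L]$ and $a + b = a' + b'$, then $(a) + (b) \sim (a') + (b')$.
\end{lem}

\begin{proof}
The function $\min(t,a') + \min(t,b') - \min(t,a) - \min(t,b)$ vanishes at $t = 0$ and $t = L$. Its extension by zero has divisor $(a') + (b') - (a) - (b)$.
\end{proof}

\subsection{Level sets}
Call a real number $c$ \textbf{generic} for $f$ if it is not the value of $f$ at a vertex or at a point where the slope changes. This excludes finitely many numbers.

\begin{lem} \label{lem:level}
Let $D$ and $D'$ be effective of degree $d$, with $D' - D = \divisor(f)$. If $c$ is generic and $U$ is a union of connected components of $\{f > c\}$, then
\[
\sum_{x \in \partial U} |f'(x)| \ \leq \ \deg (D'|_U).
\]
In particular, $f^{-1}(c)$ has at most $d$ points, and all slopes of $f$ lie in $[-d,d]$.
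\end{lem}

\begin{proof}
Add up the coefficients of \eqref{eq:div} at the points of $U$. An edge with both ends or neither end in $U$ contributes zero. Each remaining edge crosses $\partial U$ once and has its higher end in $U$, so it contributes the absolute value of its slope. The sum in the statement is therefore $\deg(D'|_U) - \deg(D|_U)$, and the inequality follows.

Now take $U = \{f > c\}$, whose boundary is $f^{-1}(c)$. The terms of the sum are positive integers with total at most $d$. Every nonzero slope occurs among them, up to sign, for some generic $c$.
\end{proof}

\section{Loops of loops}

A \textbf{loop of loops} of genus $4$ has vertices $v_i$ and $w_i$, with $i$ taken modulo $3$. There is one edge $[v_i,w_i]$, of length $\ell_i$, and there are two edges from $w_i$ to $v_{i+1}$. This graph is trivalent and has no separating edges. Contracting the three edges $[v_i,w_i]$ gives a \textbf{doubled triangle}, which again has genus $4$.

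\begin{center}
\begin{picture}(320,120)
\qbezier(50,12)(75,12)(100,12)
\qbezier(125,55)(112.5,76.5)(100,98)
\qbezier(50,98)(37.5,76.5)(25,55)
\qbezier(100,12)(130,23)(125,55)
\qbezier(100,12)(95,44)(125,55)
\qbezier(100,98)(75,118)(50,98)
\qbezier(100,98)(75,78)(50,98)
\qbezier(25,55)(20,23)(50,12)
\qbezier(25,55)(55,44)(50,12)
\put(50,12){\circle*{4}} \put(100,12){\circle*{4}}
\put(125,55){\circle*{4}} \put(100,98){\circle*{4}}
\put(50,98){\circle*{4}} \put(25,55){\circle*{4}}
\put(42,1){$v_1$} \put(98,1){$w_1$} \put(130,54){$v_2$}
\put(104,101){$w_2$} \put(36,101){$v_3$} \put(8,54){$w_3$}
\put(71,16){$\ell_1$} \put(117,77){$\ell_2$} \put(24,77){$\ell_3$}
\qbezier(210,20)(255,2)(300,20)
\qbezier(210,20)(255,38)(300,20)
\qbezier(300,20)(293,68)(255,98)
\qbezier(300,20)(262,50)(255,98)
\qbezier(255,98)(217,68)(210,20)
\qbezier(255,98)(248,50)(210,20)
\put(210,20){\circle*{4}} \put(300,20){\circle*{4}} \put(255,98){\circle*{4}}
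\put(196,12){$u_1$} \put(304,12){$u_2$} \put(251,105){$u_3$}
\end{picture}
\end{center}

\begin{prop} \label{prop:segment}
Let $\Gamma$ be a loop of loops of genus $4$ in which $\ell_1, \ell_2, \ell_3$ satisfy the strict triangle inequalities. Then $W^1_3(\Gamma)$ contains a line segment.
\end{prop}

\begin{proof}
For $t$ in the box $B = [0,\ell_1] \times [0,\ell_2] \times [0,\ell_3]$, let $D(t)$ be the divisor with one point on each edge $[v_i,w_i]$, at distance $t_i$ from $v_i$. Its class depends only on $t_1 + t_2 + t_3$. Indeed, given $t$ and $t'$, prescribe slope $1$ along the segment of $[v_i,w_i]$ directed from $t_i$ to $t'_i$, for each $i$, and slope $0$ elsewhere. The total rise in one trip around $\Gamma$ is $\sum (t'_i - t_i)$. When this vanishes, the slopes define a function with divisor $D(t') - D(t)$.

By hypothesis, the numbers $s$ such that
\[
\max_i \ell_i \ \leq \ s \ \leq \ \min_{i \neq j} \, (\ell_i + \ell_j)
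\]
form an interval of positive length. For such an $s$, let $B_s$ be the section of $B$ by the plane $t_1 + t_2 + t_3 = s$. For each $i$, it contains the point with
\[
(t_i, t_{i+1}, t_{i+2}) = (\ell_i, \, 0, \, s - \ell_i).
\]
The corresponding divisor contains $w_i + v_{i+1}$, so by Lemma~\ref{lem:slide} it is equivalent to a divisor containing any given point on the edges from $w_i$ to $v_{i+1}$. These three points of $B_s$ also show that each coordinate $t_i$ takes the values $0$ and $\ell_i$ on $B_s$, and hence, by convexity, every value in between. So the divisors $D(t)$, for $t \in B_s$, pass through every point of $[v_i,w_i]$. Their common class therefore has rank at least $1$.

This class is $[w_1 + v_2 + x]$, where $x$ moves along $[v_3,w_3]$ as $s$ varies. It remains to see that distinct points of $\Gamma$ are inequivalent. If $x' - x = \divisor(f) \neq 0$, choose a generic $c$ with $\min f < c < \max f$. Then $f^{-1}(c)$ disconnects $\Gamma$ and, by Lemma~\ref{lem:level}, is a single point in the interior of an edge. This is impossible, since $\Gamma$ has no separating edges.
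\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Loops of loops are trivalent, and the strict triangle inequalities define a nonempty open set of edge lengths. Apply Proposition~\ref{prop:segment}.
\end{proof}

We now show that the segment disappears in the limit.

\begin{prop} \label{prop:point}
On a doubled triangle with vertices $u_1, u_2, u_3$, the locus $W^1_3$ is the single point $[u_1 + u_2 + u_3]$.
\end{prop}

\begin{proof}
Call an effective divisor \textbf{sparse} if it has degree at most $1$ on each open edge. Any effective divisor can be made sparse, without taking points away from the vertices, by repeatedly sliding two points in an open edge apart until one reaches a vertex.

We claim that equivalent sparse divisors $D$ and $D'$ of degree $3$ are equal. Otherwise, write $D' - D = \divisor(f)$ and choose a generic $c$ with $\min f < c < \max f$. A component of $\{f > c\}$ with no vertex would be an interval with two boundary points inside an open edge. By Lemma~\ref{lem:level}, $D'$ would have degree at least $2$ there. So $f > c$ at some vertex, and the same argument for $-f$ and $D$ shows that $f < c$ at another. Thus one vertex is on the opposite side of $c$ from the other two, and $f$ takes the value $c$ on all four edges at that vertex. But $f^{-1}(c)$ has at most three points, which proves the claim.

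A class in $W^1_3$ has an effective representative containing any given $u_i$, and hence a sparse one. By the claim, these three sparse divisors coincide, so they equal $u_1 + u_2 + u_3$. Conversely, $u_1 + u_2 + u_3$ contains both ends of every edge, so it has rank at least $1$ by Lemma~\ref{lem:slide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notsemicont}]
Take the loop of loops with $\ell_1 = \ell_2 = \ell_3 = \epsilon$ and all other lengths equal to $1$. It has $\dim W^1_3 \geq 1$, by Proposition~\ref{prop:segment}. As $\epsilon \to 0$ it converges to a doubled triangle, which has $\dim W^1_3 = 0$, by Proposition~\ref{prop:point}.
\end{proof}

\begin{rem}
Both propositions hold, with the same proofs, if more edges from $w_1$ to $v_2$ are added. So $\dim W^1_3$ fails to be upper semicontinuous in every genus $g \geq 4$.
\end{rem}

\section{Brill-Noether rank}

Fix a finite connected graph $G$ with $n$ edges. For $\ell \in \RR^n_{\geq 0}$, let $p_\ell : G \rightarrow \Gamma_\ell$ be the surjection that rescales each edge linearly. A tuple $x \in G^d$ gives a divisor
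\[
D_\ell(x) = p_\ell(x_1) + \cdots + p_\ell(x_d),
\]
and every effective divisor of degree $d$ on $\Gamma_\ell$ has this form. In this way the divisors on all of the graphs $\Gamma_\ell$ are parametrized by one compact space.

\begin{prop} \label{prop:closed}
The set of triples $(\ell, x, y)$ such that $D_\ell(x) \sim D_\ell(y)$ is closed in $\RR^n_{\geq 0} \times G^d \times G^d$.
\end{prop}

\begin{proof}
Let $(\ell^j, x^j, y^j)$ be a sequence in this set with limit $(\ell,x,y)$. After passing to a subsequence, the same edges have length zero in every $\ell^j$. They also have length zero in $\ell$, so we may contract them in $G$ and assume that each $\ell^j$ is positive.

Choose $f_j$ with divisor $D_{\ell^j}(y^j) - D_{\ell^j}(x^j)$, and subdivide $G$ at the $2d$ coordinates of $x^j$ and $y^j$. On each edge of the subdivision $f_j$ is linear, with integer slope in $[-d,d]$ by Lemma~\ref{lem:level}. There are finitely many ways to distribute $2d$ labeled points among the vertices and open edges of $G$, to order them along the edges with ties allowed, and to assign such slopes. So, along a further subsequence, the subdivision is a fixed oriented graph $H$, the coordinates of $x^j$ and $y^j$ are fixed vertices $\xi_i$ and $\eta_i$ of $H$, and $f_j$ has a fixed slope $m(h)$ on each edge $h$. By \eqref{eq:div},
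\begin{equation} \label{eq:formal}
\sum_h m(h) \, (h^+ - h^-) = \sum_i \eta_i - \sum_i \xi_i.
\end{equation}
Only the lengths $\lambda_j(h)$ still depend on $j$. They are bounded, so we may assume that they converge to limits $\lambda(h) \geq 0$. Giving $H$ the lengths $\lambda$ produces $\Gamma_\ell$, and sends $\xi_i$ to $p_\ell(x_i)$ and $\eta_i$ to $p_\ell(y_i)$.

Around any cycle of $H$, the signed sum of the increments $m(h)\lambda_j(h)$ of $f_j$ is zero. The same then holds for their limits $m(h)\lambda(h)$. Hence there is a function $f$ on $\Gamma_\ell$ with slope $m(h)$ on each edge $h$ that is not contracted. Now map \eqref{eq:formal} to $\Gamma_\ell$. The contracted edges contribute zero, and what remains is $\divisor(f) = D_\ell(y) - D_\ell(x)$.
\end{proof}

\begin{cor} \label{cor:closed}
For $r \leq k \leq d$, let $Z_k \subset \RR^n_{\geq 0} \times G^k$ be the set of pairs $(\ell, a)$ such that $D_\ell(a)$ is contained in a divisor of degree $d$ and rank at least $r$. Then $Z_k$ is closed.
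\end{cor}

\begin{proof}
By the definition of rank, $(\ell,a)$ is in $Z_k$ if and only if
\[
\exists \, b \in G^{d-k} \quad \forall \, a' \in G^r \quad \exists \, b' \in G^{d-r} \ : \quad D_\ell(a,b) \sim D_\ell(a',b').
\]
The condition after the colon is closed, by Proposition~\ref{prop:closed}. A universal quantifier preserves closedness, since it forms an intersection. An existential quantifier over a compact space also preserves closedness, since projection along a compact factor is a closed map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semicont}]
It is enough to show that $\{ \ell : w^r_d(\Gamma_\ell) \geq \rho \}$ is closed, for each $G$ and each integer $\rho \geq 0$. If $r + \rho > d$, this set is empty. Otherwise, it is the intersection over all $a \in G^{r+\rho}$ of the closed sets $\{ \ell : (\ell, a) \in Z_{r+\rho} \}$.
\end{proof}

We finish with the specialization inequality. Let $X$ and $\Gamma$ be as in Theorem~\ref{thm:specialization}, and let $K$ be the ground field. After an extension with the same uniformizer, we may assume that $K$ is complete with algebraically closed residue field. After a ramified quadratic extension and a blowup of the nodes, we may also assume that the components of the special fiber are smooth. These standard steps preserve $\dim W^r_d(X)$, and they only subdivide and rescale $\Gamma$. In this setting Baker proved the following \cite[Section~2]{Baker08}.

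\begin{speclem}
There is a map $\tau : X(\overline K) \rightarrow \Gamma$, whose image is the set of points at rational distance from the vertices, such that $\tau_* D$ has rank at least $\dim |D|$ for every divisor $D$ on $X_{\overline K}$.
\end{speclem}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
We work over $\overline K$, and may assume that $W^r_d(X)$ is nonempty. Put $k = r + \dim W^r_d(X)$, and let $S \subset X^d$ be the preimage of $W^r_d(X)$. It is closed and invariant under permutations of the factors. All of its fibers over $W^r_d(X)$ have dimension at least $r$, so $S$ has an irreducible component $S_0$ of dimension at least $k$. In particular, $k \leq d$.

The function field of $S_0$ is generated by functions pulled back from the $d$ factors, and each factor contributes transcendence degree at most one. So there are $k$ algebraically independent functions on $S_0$ that come from $k$ different factors. The projection of $S_0$ to these factors is dominant and proper, hence surjective. By symmetry, $S$ surjects onto the product of the first $k$ factors.

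Thus any $k$ points of $X$ can be completed to an effective divisor $D$ of degree $d$ with $\dim |D| \geq r$. By the Specialization Lemma, any $k$ points in the image of $\tau$ can be completed to a divisor of degree $d$ and rank at least $r$ on $\Gamma$. The tuples in $\Gamma^k$ with this property are therefore dense, and they form a closed set by Corollary~\ref{cor:closed}. So every tuple has the property, and $w^r_d(\Gamma) \geq k - r = \dim W^r_d(X)$.
\end{proof}

\end{document}
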